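# A short proof of instantaneous exponential ill-posedness for the BGK model in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Park, Son and Yun proved that a solution of the BGK model in a half-space, started from vacuum, can instantly leave the exponentially weighted spaces in which its inflow datum is small. We give a short, self-contained proof of their theorem in full, including uniqueness in their solution class. We use a power-law datum and one rescaling of the velocity, after which the contraction estimate follows from a triangle inequality along characteristics. The proof also gives more: the solution has an algebraic lower bound in the tangential velocity on every compact spatial set.

## 1. Introduction

### The problem

Let $n\ge2$. Write $x=(x_h,z)\in\mathbb R^n_+=\{z>0\}$ and $v=(v_h,v_z)\in\mathbb R^n$, and let $\hat z=(0,\dots,0,1)$. The *fields* $(\rho,u,T)$ and the Maxwellian of a function $f(v)\ge0$ are defined by
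$$
\rho\,(1,u,nT)=\int(1,v,|v-u|^2)f\,dv,\qquad 
\mathcal M(f)=\frac{\rho}{(2\pi T)^{n/2}}\,e^{-|v-u|^2/(2T)}.
$$
We consider the BGK equation $\partial_tf+v\cdot\nabla_xf=\mathcal M(f)-f$ with $f(0)=0$ and inflow datum $g(t,x_h,v)\ge0$ on $\{z=0,\ v_z>0\}$. With $t_b=z/v_z$, put
$$
G(t,x,v)=e^{-t_b}g(t-t_b,x_h-t_bv_h,v)\,\mathbf 1_{v_z\ge z/t},\qquad G(0)=0,
$$
$$
Sh(t,x,v)=\int_0^te^{-(t-\tau)}h\big(\tau,x-(t-\tau)v,v\big)\,\mathbf 1_{z>(t-\tau)v_z}\,d\tau .
$$
A *solution* is a function $f\ge0$ satisfying, almost everywhere,
$$
f=G+S\mathcal M(f).\tag{1}
$$
For fixed $t$, the map $(\tau,x,v)\mapsto(\tau,x-(t-\tau)v,v)$ preserves measure. So changing $h$ on a null set changes $Sh(t,\cdot,\cdot)$ only on a null set. Statements at a fixed time refer to the version of $f$ given by the right side of (1).

Let $(\rho_g,u_g,T_g)$ be the fields of $G$. The class $\Omega_{\gamma,t_0}$ of [1, Definition 1.1] consists of the $f\ge0$ with $f(0)=0$ such that
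$$
\operatorname*{ess\,sup}_{0<t\le t_0,\ x\in\mathbb R^n_+}\int\Big(1+\big(|x_h|+\tfrac zt\big)^{2\gamma}+\big|v-\tfrac zt\hat z\big|^2\Big)f\,dv<\infty\tag{2}
$$
and, for some constant $C_u$ depending on $f$ and for a.e. $(t,x)$,
$$
|\rho-\rho_g|\le\tfrac12\rho_g,\qquad \big|u-\tfrac zt\hat z\big|\le C_u\sqrt{T_g},\qquad |T-T_g|\le\tfrac12T_g.\tag{3}
$$
Set $w_{\alpha,\beta,\delta}(v)=(1+|v|^2)^{\delta/2}e^{\alpha|v_h|^\beta}$. Throughout, $X$ denotes either of the mixed spaces $L^p_vL^q_x$ and $L^q_xL^p_v$, with any $1\le p,q\le\infty$.

### The known result

Perthame and Pulvirenti [5] showed that $\mathcal M$ is bounded in suitable polynomially weighted $L^\infty$ spaces. Lee, Park and Yun [2] showed that this fails for exponential weights and proved ill-posedness in the whole space. The half-space theorem is as follows.

**Theorem A** (Lee–Park–Son–Yun [1, Theorem 1.2]). *Let $\alpha>0$, $1\le\beta\le2$, $\delta\ge0$, $\epsilon>0$ and $X$ be given. There is an inflow datum $g$ with $\sup_{t\ge0}\|w_{\alpha,\beta,\delta}G(t)\|_X<\epsilon$ for which, for some $t_0>0$, there is a unique solution $f\in\Omega_{1/(1+\beta),t_0}$, and*
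$$
\|w_{\alpha',\beta,\delta}f(t)\|_X=\infty\qquad(0<\alpha'\le\alpha,\quad 0<t\le t_0).
$$
*The same holds for $0<t\le t^*$ for every solution on a longer interval $[0,t^*]$ that extends $f$, whether or not it lies in $\Omega_{1/(1+\beta),t^*}$.*

To my knowledge, the only existing proof is the one in [1, §§2–5].

### What is new

We prove the following stronger statement.

**Theorem 1.** *Let $\delta\ge0$, $k\ge n+3+\delta$, $\eta>0$, and*
$$
g(t,x_h,v)=\eta\,e^{-t}(1+|x_h|+v_z)^{-k}\,\mathbf 1_{|v_h|\le1}.
$$
*There are $t_0\in(0,1]$ and $C$, depending only on $n$ and $k$, such that the following hold for all $\alpha,\beta>0$ and all $X$.*

**(a)** *$\sup_{t\ge0}\|w_{\alpha,\beta,\delta}G(t)\|_X\le C\eta e^\alpha$.*

**(b)** *There is a solution $f$ on $[0,t_0]$ which, for every $0<\gamma\le1$, lies in $\Omega_{\gamma,t_0}$ and is the only solution in that class.*

**(c)** *Let $t^*\ge t_0$, and let $\tilde f$ be any solution on $[0,t^*]$ that equals $f$ on $[0,t_0]$. For every $0<t\le t^*$ and every compact $K\subset\mathbb R^n_+$, there are $c,V>0$ such that*
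$$
\tilde f(t,x,v)\ge c\,|v|^{-k-n}\quad\text{a.e. on }\{x\in K,\ -1\le v_z\le0,\ |v|\ge V\}.
$$
*In particular, $\|w_{\alpha,\beta,\delta}\tilde f(t)\|_X=\infty$.*

Theorem A follows by taking $\eta$ small in (a), $\gamma=1/(1+\beta)$ in (b), and $\alpha'$ in place of $\alpha$ in (c). Theorem 1 also covers every $\beta>0$, and its datum has compact support in $v_h$. The divergence is local in space, whereas the proof in [1] obtains it from $|x_h|\to\infty$.

The main contribution is the simpler proof. The argument in [1] needs:

- sharp asymptotics for exponential integrals with an implicit cutoff (Lemmas 2.3–2.5 and Proposition 3.2);
- an estimate of transported Maxwellians over several velocity regions (Proposition 3.3);
- separate stability and Lipschitz estimates for degenerating fields (Propositions 3.5 and 4.1);
- separate lower bounds for the two mixed norms (Proposition 5.1).

Here a rescaling puts the fields in a fixed compact set, where stability and Lipschitz continuity are elementary. Transport is estimated pointwise before any velocity integration, so no velocity decomposition is needed. Both mixed norms are treated at once. Beyond basic integration theory, we use only the contraction principle and Gronwall's lemma.

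**Credit.** The mechanism of an unbounded temperature comes from [2]. The variables $|x_h|+z/t$ and $v-\frac zt\hat z$ come from [1], as does the observation that slow decay in $v_z$ stabilizes the fields. Polynomially weighted bounds for BGK are in the tradition of [5, 3]. The affine covariance of $\mathcal M$ is classical, and is combined with a transported polynomial weight in the whole space in [4]. No result of these papers is used below. The separate comparison theorem for the Boltzmann equation in [1] is not treated here.

Sections 2 and 3 contain the whole proof. Section 4 is an optional complement showing that the method also works for rapidly decaying data.

## 2. Three lemmas

Since $\mathcal M(\eta f)=\eta\mathcal M(f)$ and (2)–(3) are invariant under $(f,g)\mapsto(\eta f,\eta g)$, we take $\eta=1$. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Put
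$$
N=k+n-1>n+2,\qquad R=1+|x_h|+\frac zt,\qquad \zeta=v-\frac zt\hat z,
$$
and rescale the velocity by $\xi=\zeta/R$:
$$
h^\sharp(t,x,\xi)=R^N\,h\big(t,x,\tfrac zt\hat z+R\xi\big).
$$
By a change of variables, the fields and the Maxwellian of $f^\sharp$ are
$$
(\rho^\sharp,u^\sharp,T^\sharp)=\Big(R^{N-n}\rho,\ \frac{u-\frac zt\hat z}{R},\ \frac T{R^2}\Big),\qquad \mathcal M(f^\sharp)=\mathcal M(f)^\sharp.\tag{4}
$$
Hence (3) is equivalent to
$$
|\rho^\sharp-\rho_g^\sharp|\le\tfrac12\rho_g^\sharp,\qquad |u^\sharp|\le C_u\sqrt{T_g^\sharp},\qquad |T^\sharp-T_g^\sharp|\le\tfrac12T_g^\sharp.\tag{5}
$$

For functions of $\xi$, write $\|F\|=\int(1+|\xi|^2)|F|\,d\xi$. For $\Lambda\ge1$, call $F\ge0$ *$\Lambda$-regular* if its fields exist and lie in the compact convex set
$$
Q_\Lambda=\{(\rho,u,T):\ \Lambda^{-1}\le\rho\le\Lambda,\ \ |u|\le\Lambda,\ \ \Lambda^{-1}\le T\le\Lambda\}.
$$
Such a function satisfies $\|F\|=\rho(1+|u|^2+nT)\le(n+2)\Lambda^3$.

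**Lemma 1 (Maxwellians at unit scale).** *There are $c,C,r>0$, depending only on $n$ and $\Lambda$, such that the following hold for every $\Lambda$-regular $F$.*

(i) *$c\,e^{-C|\xi|^2}\le\mathcal M(F)\le Ce^{-c|\xi|^2}$.*

(ii) *If $F_1$ is also $\Lambda$-regular, then $|\mathcal M(F_1)-\mathcal M(F)|\le Ce^{-c|\xi|^2}\|F_1-F\|$.*

(iii) *If $F_1\ge0$ and $\|F_1-F\|\le r$, then $F_1$ is $2\Lambda$-regular, $|\rho_1-\rho|\le\rho/2$, and $|T_1-T|\le T/2$.*

*Proof.* Part (i) follows from $\frac12|\xi|^2-\Lambda^2\le|\xi-u|^2\le2|\xi|^2+2\Lambda^2$.

The moment vector $m=(m_0,m_1,m_2)=\int(1,\xi,|\xi|^2)F\,d\xi$ is linear in $F$, and $|m|\le\|F\|$. The fields are
$$
P(m)=\Big(m_0,\ \frac{m_1}{m_0},\ \frac{m_0m_2-|m_1|^2}{n\,m_0^2}\Big).
$$
The map $P$ is smooth on the compact convex set $\{m_0\ge1/(2\Lambda),\ |m|\le(n+3)\Lambda^3\}$, so it has a Lipschitz constant $L\ge1$ there. Put $r=1/(2\Lambda L)$. In both (ii) and (iii), the moment vectors of $F$ and $F_1$ lie in this set. Their fields therefore differ by at most $L\|F_1-F\|$.

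In (iii) this difference is at most $1/(2\Lambda)$, which proves the claim. For (ii), note that on $Q_\Lambda$ the derivatives of the Maxwellian with respect to $(\rho,u,T)$ are bounded by $C(1+|\xi|^2)e^{-c|\xi|^2}$. Apply the mean value theorem and decrease $c$. ∎

**Lemma 2 (Transport).** *Let $0<t\le1$ and $c>0$. Suppose that $|h^\sharp(\tau,x,\xi)|\le a(\tau)e^{-c|\xi|^2}$ a.e. for $0<\tau\le t$. Then, with $C=C(n,k,c)$,*
$$
\operatorname*{ess\,sup}_x\|(Sh)^\sharp(t,x,\cdot)\|\le C\int_0^ta(\tau)\,d\tau .
$$

*Proof.* Let $0<\tau\le t$ and $x'=x-(t-\tau)v\in\mathbb R^n_+$. Primes denote values at $(\tau,x',v)$. Since $tv_z-z=\tau v_z-z'$, we have $\zeta=(\zeta_h',\frac\tau t\zeta_z')$. Thus each of
$$
|\zeta|,\qquad |x_h-x_h'|=(t-\tau)|\zeta_h'|,\qquad \Big|\frac zt-\frac{z'}\tau\Big|=\Big(1-\frac\tau t\Big)|\zeta_z'|
$$
is at most $|\zeta'|$. The triangle inequality gives
$$
R+|\zeta|\le R'+3|\zeta'|.\tag{6}
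$$
Using $e^{-cs^2}\le C(1+3s)^{-N}$ with $s=|\zeta'|/R'$, we obtain
$$
|h(\tau,x',v)|\le\frac{Ca(\tau)}{(R'+3|\zeta'|)^{N}}\le\frac{Ca(\tau)}{(R+|\zeta|)^{N}}=\frac{Ca(\tau)}{R^N(1+|\xi|)^{N}} .
$$
Integration in $\tau$ yields $|(Sh)^\sharp|\le C(1+|\xi|)^{-N}\int_0^ta$. The claim follows because $N>n+2$. ∎

We now turn to the datum. Let $A=1+|x_h|+v_z$. On the set where $G\ne0$, namely $\{|v_h|\le1,\ v_z\ge z/t\}$, we have $|t_bv_h|\le t$. So $A$ and $1+|x_h-t_bv_h|+v_z$ differ by at most $t$, and both are at least $1$. Hence, for all $t>0$,
$$
G=\theta\,e^{-t}A^{-k}\,\mathbf 1_{|v_h|\le1}\mathbf 1_{v_z\ge z/t},\qquad (1+t)^{-k}\le\theta(t,x,v)\le(1+t)^k.\tag{7}
$$

**Lemma 3 (The datum).** *There is $\Lambda_0=\Lambda_0(n,k)$ such that $G^\sharp(t,x,\cdot)$ is $\Lambda_0$-regular for all $0<t\le1$ and $x\in\mathbb R^n_+$.*

*Proof.* Since $A=R(1+\xi_z)$ and $N-k=n-1$, formula (7) gives
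$$
G^\sharp\asymp\big(R^{n-1}\mathbf 1_{|\xi_h|\le1/R}\big)\,(1+\xi_z)^{-k}\mathbf 1_{\xi_z\ge0}.
$$
The first factor is supported in $|\xi_h|\le1$, and its integral does not depend on $R$. Since $k>3$, it follows that $\rho_g^\sharp\asymp1$ and $\|G^\sharp\|\le C$. Hence $|u_g^\sharp|\le C$ and $T_g^\sharp\le C$. Finally,
$$
n\rho_g^\sharp T_g^\sharp\ge\int(\xi_z-u^\sharp_{g,z})^2G^\sharp\,d\xi\ge c\int_0^1(s-u^\sharp_{g,z})^2\,ds\ge\frac c{12},
$$
so $T_g^\sharp$ is bounded below. ∎

## 3. Proof of Theorem 1

### (a) The datum is small

Where $G\neq0$ we have
$$
w_{\alpha,\beta,\delta}\le Ce^\alpha A^\delta,\qquad A\ge1+v_z,\qquad A\ge R\ge\frac{1+|x|}{1+t}.
$$
Since $k-\delta\ge n+3$, formula (7) gives
$$
w_{\alpha,\beta,\delta}\,G\le Ce^\alpha\cdot e^{-t}(1+t)^{k+n+1}\cdot\frac1{(1+|x|)^{n+1}}\cdot\frac{\mathbf 1_{|v_h|\le1}}{(1+|v_z|)^{2}} .
$$
The factor depending on $t$ is bounded. The factors depending on $x$ and on $v$ each lie in $L^1\cap L^\infty$. Either mixed norm of their product is the product of their norms, which proves (a).

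### (b) Existence and uniqueness

*Existence.* Let $0<t_0\le1$. Let $E$ be the weighted $L^\infty_{t,x}L^1_v$ Banach space with norm
$$
\|h\|_E=\operatorname*{ess\,sup}_{0<t\le t_0,\ x\in\mathbb R^n_+}\|h^\sharp(t,x,\cdot)\|.
$$
Take $r$ from Lemma 1 with $\Lambda=\Lambda_0$, and consider the closed set
$$
B=\{f\in E:\ f\ge0,\ \|f-G\|_E\le r\},
$$
which contains $G$. By Lemmas 3 and 1(iii), if $f\in B$ then $f^\sharp(t,x,\cdot)$ is $2\Lambda_0$-regular for a.e. $(t,x)$. So (4), Lemma 1(i)–(ii) and Lemma 2 give, for $f,f_1\in B$,
$$
\|S\mathcal M(f)\|_E\le Ct_0,\qquad \|S\mathcal M(f_1)-S\mathcal M(f)\|_E\le Ct_0\|f_1-f\|_E ,
$$
with $C=C(n,k)$. Fix $t_0$ with $Ct_0\le\min(r,\frac12)$. Then $f\mapsto G+S\mathcal M(f)$ maps $B$ into itself and is a contraction. Its fixed point $f$, with $f(0)=0$, is a solution.

*Membership in $\Omega_{\gamma,t_0}$.* Lemma 1(iii) gives the first and third inequalities of (5). The second holds because $|u^\sharp|\le2\Lambda_0$ and $T_g^\sharp\ge1/\Lambda_0$. For $\gamma\le1$, the weight in (2) is at most $2R^2(1+|\xi|^2)$. So the integral in (2) is at most $2R^{n+2-N}\|f^\sharp\|\le2\|f\|_E$.

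*Uniqueness.* Let $f_1\in\Omega_{\gamma,t_0}$ be any solution, with any constant $C_u$. By (5) and Lemma 3, both $f_1^\sharp$ and $f^\sharp$ are $\Lambda$-regular for a.e. $(t,x)$, where $\Lambda=\max(2\Lambda_0,C_u\sqrt{\Lambda_0})$. In particular,
$$
D(t)=\operatorname*{ess\,sup}_x\|(f_1-f)^\sharp(t,x,\cdot)\|
$$
is essentially bounded. Since $f_1-f=S(\mathcal M(f_1)-\mathcal M(f))$, Lemmas 1(ii) and 2 give $D(t)\le C_\Lambda\int_0^tD(\tau)\,d\tau$. By Gronwall's lemma, $f_1=f$ on all of $[0,t_0]$.

### (c) The lower bound

By (4) and Lemma 1(i), almost everywhere at times in $(0,t_0]$,
$$
\mathcal M(f)\ge cR^{-N}\quad\text{wherever }|\zeta|\le2R.\tag{8}
$$
We follow a fast particle back to a time of order $1/|v|$, when the thermal speed is of order $|v|$.

Fix $t\in(0,t^*]$ and a compact $K\subset\mathbb R^n_+$. Constants may now depend on $t$ and $K$. Let $d=\min_Kz>0$ and $V=\max\{1,\ d/\min(t,t_0)\}$. Take
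$$
x\in K,\qquad -1\le v_z\le0,\qquad |v|\ge V,\qquad \tau\in I=\Big[\frac d{2|v|},\frac d{|v|}\Big].
$$
Then $\tau\le\min(t,t_0)$, and the point $x'=x-(t-\tau)v$ satisfies $d\le z'\le z+t$. Therefore
$$
|v|\le\frac{z'}\tau\le R'\le1+|x_h|+t|v|+\frac{2(z+t)}d|v|\le C|v| .
$$
In particular $|\zeta'|\le|v|+z'/\tau\le2R'$, so (8) gives $\mathcal M(f)(\tau,x',v)\ge c|v|^{-N}$.

All terms in equation (1) for $\tilde f$ are nonnegative, and $\tilde f=f$ at times in $I$. Keeping only these times, we get
$$
\tilde f(t,x,v)\ge e^{-t}\,\frac d{2|v|}\,c|v|^{-N}=c'|v|^{-k-n}.
$$

Finally, let $K$ be a unit cube. Since $e^{\alpha|v_h|^\beta}$ grows faster than every power of $|v_h|$, for any $L>0$ there is a unit cube $K_L\subset\{-1\le v_z\le0\}$ such that $w_{\alpha,\beta,\delta}\tilde f(t)\ge L$ a.e. on $K\times K_L$. Both mixed norms are then at least $L$, so they are infinite. This completes the proof of Theorem 1, and hence of Theorem A. ∎

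## 4. Complement: rapidly decaying data

This section is not needed for Theorem A. The datum used in [1] decays in the normal velocity like $\exp(-\alpha v_z^{\beta/(1+\beta)})$, up to powers, while ours decays like a power. The same method gives data with stretched-exponential decay.

**Proposition 2.** *Let $0<b<1$, $\psi(A)=A^{(n-1)(1-b)}e^{-A^b}$, and*
$$
g=\eta\,e^{-t}\psi(1+|x_h|+v_z)\,\mathbf 1_{|v_h|\le1}.
$$
*Then (a) holds for every $\delta\ge0$ with $C=C(n,b,\delta)$, and (b) holds with $t_0=t_0(n,b)$. For $\tilde f$ and $t$ as in (c), we have $\|w_{\alpha,\beta,\delta}\tilde f(t)\|_X=\infty$ whenever $\alpha>0$ and $\beta>2b/(2-b)$.*

Thus a single profile, with any $b<2/3$, serves for all the parameters of Theorem A. For a given $\beta$ one may also take $\beta/(1+\beta)<b<2\beta/(2+\beta)$, which gives faster decay than the datum of [1].

*Proof.* Take $\eta=1$. Part (a) follows from Theorem 1(a), because $\psi(A)\le C_kA^{-k}$ on $[1,\infty)$ for every $k$.

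For (b), put $\ell=R^{1-b}$ and redefine
$$
\xi=\zeta/\ell,\qquad h^\sharp(t,x,\xi)=e^{R^b}h\big(t,x,\tfrac zt\hat z+\ell\xi\big).
$$
This rescaling still commutes with $\mathcal M$ and turns (3) into (5). The derivative of $s\mapsto(R+\ell s)^b$ is $b(1+sR^{-b})^{b-1}$, which lies between $b(1+s)^{b-1}$ and $1$. Hence
$$
(1+s)^b-1\le(R+\ell s)^b-R^b\le s\qquad(s\ge0).\tag{9}
$$

Lemma 2 remains true. Indeed, $e^{-cs^2}\le Ce^{-3s}$, (9) and (6) give
$$
e^{-(R')^b-c|\zeta'/\ell'|^2}\le Ce^{-(R'+3|\zeta'|)^b}\le Ce^{-(R+|\zeta|)^b}\le Ce^{-R^b}e^{-(1+|\xi|)^b}.
$$

Lemma 3 also remains true. Since $\log\psi$ is Lipschitz on $[1,\infty)$, for $t\le1$ we have $G\asymp\psi(A)$ where $G\ne0$. There $A=R+\ell\xi_z$ lies between $R$ and $R(1+\xi_z)$. With $\chi=\ell^{n-1}\mathbf 1_{|\xi_h|\le1/\ell}\mathbf 1_{\xi_z\ge0}$, inequality (9) gives
$$
c\,\chi\,e^{-\xi_z}\le G^\sharp\le C\chi\,(1+\xi_z)^ne^{-(1+\xi_z)^b}.
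$$
The bounds on the fields follow as in Lemma 3.

The proof of (b) now applies unchanged, except that the integral in (2) is bounded by $2R^{n+2}e^{-R^b}\|f^\sharp\|\le C\|f\|_E$.

For the divergence, fix $t$ and let $t_1=\min(t,t_0)$. For large $L$ put $\lambda=L^{1-b/2}$, and take
$$
L\le|x_h|\le2L,\quad 1\le z\le2,\qquad \lambda\le|v_h|\le2\lambda,\quad -1\le v_z\le0 .
$$
Since $\lambda=o(L)$, for $\tau\in[t_1/2,t_1]$ we have $R'\asymp L$ and $|\zeta'|\le C\lambda$, with constants depending on $t$. Hence $|\zeta'/\ell'|^2\le CL^b$, and Lemma 1(i) gives $\mathcal M(f)(\tau,x',v)\ge ce^{-CL^b}$. Integrating over these $\tau$ in (1), we obtain
$$
w_{\alpha,\beta,\delta}\tilde f(t)\ge c\exp\big(\alpha L^{\beta(1-b/2)}-CL^b\big)
$$
a.e. on the product of an $x$-set and a $v$-set, each of measure at least $1$. The right side tends to infinity with $L$ when $\beta>2b/(2-b)$. ∎
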